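\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\SubMon}{\operatorname{SubMon}}
\newcommand{\SatTr}{\operatorname{SatTr}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\ch}[1]{\langle #1\rangle}
\newcommand{\K}{\mathcal K}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Enumerating submonoids of products of three chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knuth asked for the number $T(l,m,n)$ of ternary max-closed relations on domains of sizes $l\le m\le n$, which is twice the number of submonoids of a product of three chains. We give an explicit product of binomial coefficients whose logarithm agrees with $\log T(l,m,n)$ up to $O(l^2\log(2m/l)+n\log 2l)$. In particular, $T(l,n,n)=((1+o(1))n/l)^{2ln}$ whenever $l\to\infty$ and $l/n\to0$. For cubes, $T(n,n,n)$ lies between $8^{n^2-O(n\log n)}$ and $80^{n^2/2}<9^{n^2}$, and $8$ is the exact rate for relations with few coincidences of a kind we call ties. The estimates extend to products with any finite semilattice, apply to saturated transfer systems, and refute a conjecture on generating functions.
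\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Counting the subalgebras of a direct product is often much harder than counting those of its factors. For groups, the difficulty is contained by Goursat's lemma. For monoids it is already serious when every factor is a chain $[n]=\{0,1,\dots,n\}$ under the operation $\max$.

Subsets of a product of chains that are closed under coordinatewise maximum are known as \emph{max-closed relations} \cite{JC}. They come in pairs, with and without the least element, so there are twice as many of them as there are submonoids. Binary relations of this kind are counted by the poly-Bernoulli numbers \cite{Kaneko,Knuth}, whose asymptotics were found in \cite{KLM}. Knuth \cite[Problem 10]{Knuth} asked about the next case,
\[
 T(l,m,n):=2\,\#\SubMon([l-1]\times[m-1]\times[n-1]).
\]

\begin{question}
How does $T(l,m,n)$ grow when all three chains are long?
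\end{question}

Kirkpatrick et al.\ \cite{KMO} used a transfer matrix to prove that $\#\SubMon(P\times[n])\sim C(P)\,i(P)^n$ for a fixed finite join-semilattice $P$ with $i(P)$ antichains. This describes $T$ when two of its arguments are fixed. At the other extreme, Alekseev \cite{Alekseev} found the logarithmic asymptotics of $\#\SubMon([1]^d)$, and exact computations for particular lattices appear in \cite{BS}. We know of no published estimate for three growing chains. The largest eigenvalue in \cite{KMO} gives $T(n,n,n)\ge\binom{2n}{n}^n$, and recording one upset in each coordinate plane gives $T(n,n,n)\le\binom{2n}{n}^{3n}$. These bounds leave the growth rate anywhere between $4^{n^2}$ and $64^{n^2}$.

Our main result is an approximate product formula. For $m\le n$, put
\[
 \Pi(l,m,n):=\binom{l+m}{l}^{n-m}\ \prod_{k=0}^{m-1}\binom{l+k}{l}\binom{l+k+1}{l}.
\]

\begin{theorem*}[Theorem~\ref{thm:main}, Corollary~\ref{cor:flat}]
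For all $1\le l\le m\le n$,
\[
 0\le \log T(l,m,n)-\log\Pi(l,m,n)=O\bigl(l^2\log(2m/l)+n\log 2l\bigr).
\]
In particular, if $l\to\infty$ and $l/m\to0$, then
\[
 \log T(l,m,n)=l(m+n)\log(m/l)+l(n-m)+o(ln).
\]
\end{theorem*}

For relations that are monotone in one coordinate, the same product is sharp for boxes of every fixed shape (Theorem~\ref{thm:chains}). For unrestricted relations on a cube, the error term above is as large as the main term. A second argument, which uses the symmetry of the three factors, then locates $\log T$ to within six percent.

\begin{theorem*}[Theorem~\ref{thm:cube}, Theorem~\ref{thm:generic}]
We have
\[
 8^{\,n^2-O(n\log n)}\le T(n,n,n)\le 80^{\,n^2/2}=(8.944\ldots)^{n^2}.
\]
The relations with $o(n^2)$ ties (Definition~\ref{defn:tie}) number $8^{n^2+o(n^2)}$.
\end{theorem*}

This falls short of a complete answer for cubes. We do not prove that $T(n,n,n)^{1/n^2}$ converges, and we do not decide whether ties push it above $8$.

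Both theorems extend to relations of higher arity in which the remaining factors are small. When three chains grow, a further factor matters only through its cardinality.

\begin{theorem*}[Theorem~\ref{thm:P}]
If $P$ is a finite join-semilattice with $r$ elements and $l\le m\le n$, then
\[
 \log\#\SubMon(P\times[l-1]\times[m-1]\times[n-1])=r\log T(l,m,n)+O(r^2n\log 2l)+O\bigl(rl^2\log(2m/l)\bigr).
\]
For fixed $P$ and $l=m=n$, the number of submonoids lies between $8^{(r-o(1))n^2}$ and $80^{rn^2/2}$.
\end{theorem*}

It is conjectured in \cite[\S3.3]{KMO} that the exponential generating function of $T$ is rational in $e^x,e^y,e^z$. The growth rate rules this out (Corollary~\ref{cor:gf}). Submonoids of lattices also correspond to saturated transfer systems, which arise in the study of equivariant operads \cite{Rubin}. Our results estimate their number for cyclic groups whose order has three prime factors; the case of two primes was solved in \cite{HMOO}.

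\begin{remark}
Every upper bound below rests on Kraft's inequality: if a random process outputs each member of a family with probability at least $1/R$, then the family has at most $R$ members. The slicing that we randomize is the one in \cite[\S2.1]{KMO}. The coins of Section~\ref{sec:flat} come from P\'olya's urn, familiar in universal coding as Laplace's rule \cite[Chapter 13]{CT}. Averaging over orders of exposure, as in Section~\ref{sec:cube}, is in the spirit of \cite{Radhakrishnan}.
\end{remark}

\subsection*{Overview}
Section~\ref{sec:prob} gives the basic lower bound and constructs a random process that generates max-closed relations one slice at a time. In Section~\ref{sec:flat} we choose its coins so as to prove the product formula. In Section~\ref{sec:cube} we run it in all six orientations to treat cubes, and then turn to semilattice factors and generating functions. Section~\ref{sec:homotopy} restates the results for transfer systems. One estimate of binomial coefficients is deferred to Appendix~\ref{app}.

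\section{Transition probabilities for submonoids}\label{sec:prob}

Logarithms are natural and implied constants are absolute. We write $\ch n=\{1,\dots,n\}$. As in \cite{KMO}, our join-semilattices are monoids, so they have a least element. A subset of a join-semilattice is \emph{closed} if it is closed under $\vee$; the empty set is allowed. Thus $T(l,m,n)$ counts the closed subsets of $\ch m\times\ch n\times\ch l$.

\subsection{Adding a face}

\begin{lemma}\label{lem:face}
If $S\subseteq R\times\ch k$ is closed and $I$ is an upset of the join-semilattice $R$, then $S\cup(I\times\{k+1\})$ is closed.
\end{lemma}
\begin{proof}
The join of any element with $(b,k+1)$, where $b\in I$, has the form $(a\vee b,k+1)$, and $a\vee b\in I$.
\end{proof}

The grid $\ch a\times\ch b$ has $\binom{a+b}{a}$ upsets, so this is the number of ways in which the lemma adds an $a\times b$ face to a box.

\begin{defn}
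Let $U(l,m,n)$ be the number of chains $B_1\subseteq\dots\subseteq B_l$ of closed subsets of $\ch m\times\ch n$. Equivalently, $U(l,m,n)$ counts the closed subsets of $\ch m\times\ch n\times\ch l$ that are upward closed in the last coordinate.
\end{defn}

Closed subsets of a rectangle are the Le-diagrams of Postnikov \cite{Postnikov}, so $U$ also counts nested Le-diagrams.

For $m\le n$, let $\K$ be the multiset containing $0$ once, each of $1,\dots,m-1$ twice, and $m$ with multiplicity $n-m+1$. It has $m+n$ elements, its nonzero elements are the lengths of the diagonals of $\ch m\times\ch n$, and
\[
 \Pi(l,m,n)=\prod_{k\in\K}\binom{l+k}{l}.
\]

\begin{prop}\label{prop:lower}
If $m\le n$, then $\Pi(l,m,n)\le U(l,m,n)\le T(l,m,n)$.
\end{prop}
\begin{proof}
Start with the empty $0\times0\times l$ box. Increase the first two sides alternately until both equal $m$, then increase the second to $n$, applying Lemma~\ref{lem:face} each time. The faces added have sizes $k\times l$ for $k\in\K$. Distinct choices give distinct sets, and each set is upward closed in the last coordinate.
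\end{proof}

\subsection{Slices}

\begin{defn}
Put $\Gamma=\ch m\times\ch n$ and call its elements \emph{cells}. \emph{Row} $x$ is $\{x\}\times\ch n$, \emph{column} $y$ is $\ch m\times\{y\}$, and a \emph{line} is a row or a column. The \emph{row arm} of $(x,y)$ is $\{(x,y')\mid y'<y\}$ and its \emph{column arm} is $\{(x',y)\mid x'<x\}$. If a line meets $B\subseteq\Gamma$, the least element of the intersection is its \emph{first cell in} $B$.
\end{defn}

A subset of $\Gamma$ is closed exactly when it contains every cell both of whose arms it meets.

Let $S\subseteq\Gamma\times\ch l$ be closed. For $1\le z\le l$, define
\[
 A_z=\{c\mid (c,z')\in S\text{ for some }z'\le z\},\qquad
 D_z=\{c\in A_z\mid (c,z)\notin S\}.
\]
Also put $A_0=\varnothing$, $A_{l+1}=\Gamma$ and $D_{l+1}=\varnothing$.

\begin{lemma}\label{lem:slices}
For $1\le z\le l+1$, the set $A_z$ is closed, $D_z$ is a downset of $A_z$, and $D_z\subseteq A_{z-1}\subseteq A_z$. The sets $A_1,\dots,A_l$ and $D_2,\dots,D_l$ determine $S$.
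\end{lemma}
\begin{proof}
Let $z\le l$. The set $A_z$ is a projection of a closed set, hence closed. Suppose $c\le c'$, $(c,z)\in S$ and $c'\in A_z$. Then $(c',z')\in S$ for some $z'\le z$, and taking the join gives $(c',z)\in S$. So $D_z$ is a downset of $A_z$. The inclusions are immediate, and they give $D_1=\varnothing$. The slice of $S$ at height $z$ is $A_z\setminus D_z$.
\end{proof}

\begin{example}
If $S=\{(2,1,1),(1,2,2),(2,2,2)\}\subseteq\ch2^3$, then $A_1=D_2=\{(2,1)\}$ and $A_2=\{(2,1),(1,2),(2,2)\}$.
\end{example}

A \emph{sweep} is a random process with $l$ steps. A step starts from a set $A\subseteq\Gamma$, chooses $D\subseteq A$, and then chooses $B$ with $D\subseteq B\subseteq A$. The first step starts from $\Gamma$, and each later step starts from the preceding $B$. Let $Q(S)$ be the probability that
\[
 (A,D,B)=(A_{l+2-i},\,D_{l+2-i},\,A_{l+1-i})
\]
in step $i$, for every $i$. By Lemma~\ref{lem:slices} these events are disjoint, so
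\begin{equation}\label{eq:kraft}
 \sum_S Q(S)\le1.
\end{equation}

\subsection{The two choices}
We begin with $D$. Given a downset $D$ of $A\subseteq\Gamma$, call column $y$ \emph{critical} if it meets $A$, misses $D$, and its first cell $(x,y)$ in $A$ has the following property: every $(x',y')\in A$ with $x'<x$ and $y'\le y$ lies in $D$.

\begin{lemma}\label{lem:D}
Let $A\subseteq\Gamma$, and let a number $p_y\in[1/2,1)$ be given for each column. There is a probability distribution $\mu$ on the subsets of $A$ such that every downset $D$ of $A$ satisfies
\[
 \mu(D)\ge 2^{-\#\{\text{rows meeting }D\}}\prod_{y\text{ meets }D}(1-p_y)\prod_{y\text{ critical}}p_y .
\]
\end{lemma}
\begin{proof}
Visit the cells of $A$ by increasing $x$, and within a row by decreasing $y$. Reject a cell if it lies above a cell already rejected. Otherwise accept it if its row already contains an accepted cell. In the remaining case toss a coin: reject with probability $p_y$ if the cell is the first cell in $A$ of its column $y$, and with probability $1/2$ if not. Let $\mu$ be the law of the accepted set.

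Fix a downset $D$. As long as the earlier decisions agree with $D$, so does every forced decision. Hence $\mu(D)$ is the product of the probabilities of the required tosses. A row contains at most one accepting toss, and only if it meets $D$. A column contains at most one rejecting toss.

Charge a factor $1/2$ of each accepting toss to its row. Charge the remaining factor, which is $1$ or $2(1-p_y)\le1$, to its column. Charge each rejecting toss to its column.

If column $y$ meets $D$, then its first cell lies in $D$. It is therefore charged at most one factor $2(1-p_y)$ and at most one factor $1/2$, with product at least $1-p_y$. If column $y$ misses $D$, then only its first cell can be tossed, at charge $p_y$. That happens only if no earlier rejected cell lies below it, in which case the column is critical.
\end{proof}

To choose $B$, visit the cells of $A$ in lexicographic order. Keep a cell if it lies in $D$, or if both of its arms contain cells already kept. Otherwise toss a coin to keep or discard it. The biases will be specified later.

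\begin{lemma}\label{lem:B}
Suppose $D$ is a downset of $A$, and $B$ is closed with $D\subseteq B\subseteq A$. The probability of keeping exactly $B$ is the product of the probabilities of the required tosses. The cells tossed are those of $A\setminus B$, together with the cells of $B\setminus D$ that are the first cell in $B$ of some line. A line meeting $D$ has the same first cell in $A$, $B$ and $D$, and that cell is not tossed.
\end{lemma}
\begin{proof}
The arms of a cell are visited before the cell itself. Since $B$ is closed and contains $D$, the forced decisions agree with $B$, and the description of the tossed cells follows. If a line meets the downset $D$, then its first cell in $A$ lies in $D$.
\end{proof}

\section{Enumerating submonoids of flat boxes}\label{sec:flat}

\subsection{General results}
In this section $m\le n$. The \emph{rank} of a cell $c=(x,y)$ is $h(c)=\min\{x,y\}$. If a line $v$ meets $B$, write $h_v(B)$ for the rank of its first cell in $B$.

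Put $L=l+1$, fix a positive integer $s$, and define
\[
 \bar\theta=\frac{L}{L+s},\qquad
 \theta_i(h)=\min\Bigl\{\frac{i}{i+h},\,\bar\theta\Bigr\},\qquad
 g_i(h)=\frac{1-\theta_i(h)}{1-\theta_{i+1}(h)}\ge1 .
\]
In step $i$ we will keep a tossed cell of rank $h$ with probability $\theta_i(h)$. Keeping a cell of large rank is expensive. However, such a cell has a long empty arm, and the cells of that arm were cheap to discard. The next lemma shows that the two effects cancel and that no arm is used twice.

\begin{lemma}\label{lem:arms}
For $1\le i\le l$ and every $B\subseteq\Gamma$,
\[
 \prod_{v\text{ meets }B}\theta_i(h_v(B))\prod_{c\in\Gamma\setminus B}g_i(h(c))\ \ge\ \Bigl(\frac{i\,\bar\theta}{i+1}\Bigr)^{m+n}.
\]
\end{lemma}
\begin{proof}
Let $h_0$ be the least positive integer with $(i+1)/(i+1+h_0)\le\bar\theta$. Then $(i+1)/(i+h_0)>\bar\theta$. For $h\ge h_0$ we have $\theta_i(h)=i/(i+h)$ and $g_i(h)=(i+h+1)/(i+h)$. Telescoping gives
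\begin{equation}\label{eq:arm}
 \theta_i(h)\prod_{j=1}^{h-1}g_i(j)\ge\frac{i}{i+h_0}\ge\frac{i\,\bar\theta}{i+1}.
\end{equation}
This also holds for $h<h_0$, since then $\theta_i(h)\ge\theta_i(h_0)$.

If row $x$ meets $B$ and its first cell has rank $h$, assign to it the cells $(x,1),\dots,(x,h-1)$. They lie outside $B$, have ranks $1,\dots,h-1$, and have second coordinate smaller than the first. Assign cells to columns in the same way. These have first coordinate smaller than the second, so no cell is assigned twice. Now multiply \eqref{eq:arm} over the at most $m+n$ lines meeting $B$.
\end{proof}

We next bound the contribution of the downsets.

\begin{lemma}\label{lem:weighted}
For every function $\theta\colon\ch m\to(0,1/2]$ and every $A\subseteq\Gamma$,
\[
 \sum_D\ \prod_{v\text{ meets }D}\theta(h_v(A))\ \le\ E(\theta):=(m+1)\prod_{h=1}^m(1+\theta(h))^2,
\]
where $D$ runs over the downsets of $A$.
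\end{lemma}
\begin{proof}
Sort the downsets by the largest rank $d$ of their cells, with $d=0$ for the empty set. For given $d$, we have
\[
 D=(A\cap\ch d^2)\cup D'\cup D'',
\]
where $D'$ is a downset of $A'=A\cap\{x>d\ge y\}$ and $D''$ is a downset of $A''=A\cap\{y>d\ge x\}$.

Apply Lemma~\ref{lem:D} to $A'$. For $y\le d$, take $p_y=1/2$ if column $y$ meets $A\cap\ch d^2$, and $p_y=1/(1+\theta(y))$ otherwise. A column of the first kind meets $D$ and contributes at least $1/2$ to the bound in that lemma. If a column of the second kind meets $D$, its first cell in $A$ lies in $A'$ and has rank $y$, and it contributes $\theta(y)/(1+\theta(y))$. If it misses $D$, it contributes at least $1/(1+\theta(y))$. Since $\theta\le1/2$, the resulting distribution $\mu'$ satisfies
\[
 \prod_v\theta(h_v(A))\le\mu'(D')\prod_{y\le d}(1+\theta(y)),
\]
where $v$ runs over those rows $x>d$ and columns $y\le d$ that meet $D$.

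Exchanging rows and columns gives the same bound for the remaining lines, in terms of a distribution $\mu''$ and the set $D''$. Multiply the two bounds and sum over $D'$, $D''$ and $d$.
\end{proof}

Define
\[
 F(k)=\prod_{h=1}^k\frac1{1-\theta_L(h)},\qquad
 R_s=\prod_{k\in\K}L\,\bar\theta^{-l}F(k).
\]

\begin{prop}\label{prop:urn}
We have $U(l,m,n)\le R_s$. If $s\ge L$, then
\[
 T(l,m,n)\le R_s\prod_{i=1}^lE(\theta_i).
\]
\end{prop}
\begin{proof}
Suppose $s\ge L$, so that $\theta_i\le1/2$. Consider the following sweep. In step $i$, choose a downset $D$ of $A$ with probability proportional to $\prod_{v\text{ meets }D}\theta_i(h_v(A))$. Then choose $B$, keeping each tossed cell $c$ with probability $\theta_i(h(c))$.

Fix a closed set $S$, and let $B^{i}=A_{l+1-i}$ for $0\le i\le l$. By Lemmas~\ref{lem:B} and~\ref{lem:weighted}, step $i$ makes the choices required by $S$ with probability at least
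\[
 E(\theta_i)^{-1}\prod_{v\text{ meets }B^i}\theta_i(h_v(B^i))\prod_{c\in B^{i-1}\setminus B^i}\bigl(1-\theta_i(h(c))\bigr).
\]
Indeed, the lines meeting $D$ receive their factors from the choice of $D$. Each cell that is tossed and kept is the first cell of a line missing $D$, and different cells give different lines. The factors for any other lines only decrease the product.

A cell discarded in step $i$ lies outside $B^j$ exactly when $j\ge i$, and
\[
 1-\theta_i=(1-\theta_L)\,g_i\,g_{i+1}\cdots g_l .
\]
For a cell that is never discarded we use $1\ge1-\theta_L$. Multiplying over all steps and applying Lemma~\ref{lem:arms}, we obtain
\[
 Q(S)\ge\prod_{c\in\Gamma}\bigl(1-\theta_L(h(c))\bigr)\ \prod_{i=1}^lE(\theta_i)^{-1}\Bigl(\frac{i\,\bar\theta}{i+1}\Bigr)^{m+n}.
\]
A diagonal of length $k$ has one cell of each rank $1,\dots,k$, so the first product equals $\prod_{k\in\K}F(k)^{-1}$. Also $\prod_{i\le l}i\bar\theta/(i+1)=\bar\theta^{\,l}/L$. The bound on $T$ follows from \eqref{eq:kraft}.

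The sets counted by $U$ have $D_z=\varnothing$ for all $z$. For them, use the sweep that always chooses $D=\varnothing$. The factors $E(\theta_i)$ disappear, and so does the condition on $s$.
\end{proof}

In Appendix~\ref{app} we check that
\begin{equation}\label{eq:R}
 R_s\le\Pi(l,m,n)\,e^{2ls}\,(8L^{5/2})^{m+n}
\end{equation}
whenever $m/L\le s\le m$, and also when $s=L=m+1$.

\begin{theorem}\label{thm:chains}
For all $l\ge1$ and $1\le m\le n$,
\[
 \Pi(l,m,n)\le U(l,m,n)\le\Pi(l,m,n)\,e^{2(l+m)}\bigl(8(l+1)^{5/2}\bigr)^{m+n}.
\]
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:lower} and~\ref{prop:urn} with \eqref{eq:R}, taking $s=\lceil m/L\rceil$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $1\le l\le m\le n$,
\[
 0\le \log T(l,m,n)-\log\Pi(l,m,n)=O\bigl(l^2\log(2m/l)+n\log 2l\bigr).
\]
\end{theorem}
\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. For the upper bound take $s=\max\{L,\lceil m/L\rceil\}$. Then \eqref{eq:R} applies and $ls\le3l^2+m$, so
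\[
 \log R_s\le\log\Pi(l,m,n)+O(l^2+n\log2l).
\]
For $i\le l$ we have
\[
 \sum_{h\le m}\theta_i(h)\le\sum_{h\le m}\frac{l}{l+h}\le l\log(2m/l).
\]
Hence $\sum_{i\le l}\log E(\theta_i)\le l\log(m+1)+2l^2\log(2m/l)$. Finally, $l\log(m+1)\le l\log(2m/l)+l\log l$. Proposition~\ref{prop:urn} completes the proof.
\end{proof}

\subsection{Formul\ae{} for specific shapes}

\begin{corollary}\label{cor:flat}
Let $l\le m\le n$ and $l\to\infty$. If $l/n\to0$, then $\log T(l,m,n)\sim\log\Pi(l,m,n)$. If $l/m\to0$, then
\[
 \log T(l,m,n)=l(m+n)\log(m/l)+l(n-m)+o(ln).
\]
In particular $T(l,n,n)=((1+o(1))n/l)^{2ln}$ when $l/n\to0$.
\end{corollary}
\begin{proof}
At least $n$ elements of $\K$ are at least $m/2$, so $\log\Pi\ge ln\log(1+m/(2l))$. The relative error in Theorem~\ref{thm:main} is therefore $O(l/n+\log(2l)/l)$, which proves the first claim.

Now let $l/m\to0$. The error in Theorem~\ref{thm:main} is then $o(ln)$. From $k^l/l!\le\binom{l+k}l\le(k+l)^l/l!$ we get
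\[
 \log\binom{l+k}{l}=l\log(ek/l)+O\bigl(\log 2l+l\log(1+l/k)\bigr).
\]
Since $\sum_{k\le m}\log(1+l/k)=\log\binom{l+m}{l}=o(m)$, the sum of these logarithms over $1\le k\le m$ is $lm\log(m/l)+o(lm)$. The single term $k=m$ is $l\log(m/l)+l+o(l)$. Substitute both estimates into
\[
 \Pi(l,m,n)=\binom{l+m}l^{n-m-1}\prod_{k=1}^m\binom{l+k}l^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:Ucube}
We have $U(n,n,n)=(16/e)^{n^2+O(n\log n)}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:chains} and Stirling's formula, $\log U(n,n,n)$ is within $O(n\log n)$ of
\[
 2n^2\int_0^1\bigl((1+t)\log(1+t)-t\log t\bigr)\,dt=(4\log2-1)n^2.\qedhere
\]
\end{proof}

\section{Enumerating submonoids of cubes}\label{sec:cube}

\subsection{Ties}
Number the coordinates $(x,y,z)$ of $\ch m\times\ch n\times\ch l$ as $1,2,3$. No order among $l,m,n$ is assumed. A \emph{rod in direction $k$} is a subset obtained by fixing the two coordinates other than the $k$th. The total number of rods is
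\[
 \Lambda=lm+ln+mn.
\]

\begin{defn}\label{defn:tie}
Let $S$ be closed, let $v$ be a rod in direction $k$, and let $i\ne k$. Let $H$ be the plane through $v$ on which the $i$th coordinate is constant. The \emph{threshold} $t_i(v)$ is the least $k$th coordinate of a point of $v$ that is greater than or equal to an element of $S\cap H$. It is $\infty$ if there is no such point. The rod $v$ is a \emph{tie} if its two thresholds are equal and finite. We write $\tau(S)$ for the number of ties.
\end{defn}

With fair coins, a sweep spends one bit per rod, apart from corrections at ties. A tie parallel to the direction of the sweep is a saving, and a tie in one of the other two directions is a cost. Averaging over the six orientations plays one against the other.

\begin{prop}\label{prop:six}
For every $p\in[1/2,1)$,
\[
 \sum_S(3p/2)^{\tau(S)/3}\,(2-2p)^{(\Lambda-\tau(S))/6}\le2^{\Lambda},
\]
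where $S$ runs over the closed subsets of $\ch m\times\ch n\times\ch l$.
\end{prop}
\begin{proof}
Consider the following sweep. Take $D=\varnothing$ in the first step. In later steps, choose $D$ by Lemma~\ref{lem:D} with every $p_y$ equal to $p$. When choosing $B$, keep a tossed cell with probability $1/4$ if neither arm contains a kept cell, and with probability $1/2$ otherwise.

Fix $S$. Let $\tau_k$ be the number of ties in direction $k$. Let $u_{ki}$ be the number of rods, in the direction other than $k$ and $i$, on which $t_k>t_i$. We claim that
\begin{equation}\label{eq:one}
 Q(S)\ge2^{-\Lambda}\,(3/2)^{\tau_3}\,p^{\tau_1}\,(2-2p)^{u_{32}}.
\end{equation}
There are three kinds of factor to estimate.

\emph{The choice of $D$.} Consider the step that starts from $A_z$, where $2\le z\le l$. Column $y$ corresponds to the rod $v=\ch m\times\{(y,z)\}$. If the column meets $A_z$, its first cell is $(t_2(v),y)$. The threshold $t_3(v)$ is the least $x$ such that $(x,y')\in A_z\setminus D_z$ for some $y'\le y$.

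If the column meets $D_z$, then its first cell lies in $D_z$, as does every cell of $A_z$ below that one. Hence $t_3(v)>t_2(v)$. If the column is critical, then $t_3(v)=t_2(v)$. Write $1-p=\frac12(2-2p)$ in Lemma~\ref{lem:D}. Over all steps, the choices of $D$ then contribute at least $p^{\tau_1}(2-2p)^{u_{32}}$, times a factor $1/2$ for each step and each line meeting $D$ in that step.

\emph{Kept cells.} A cell that is tossed and kept contributes $1/2$ for each line of which it is the first cell in $B$. By Lemma~\ref{lem:B}, these lines miss $D$. Together with the factors $1/2$ from the choice of $D$, this gives at least $2^{-(m+n)}$ per step, and so at least $2^{-l(m+n)}$ in all.

\emph{Discarded cells.} Each cell $c$ is discarded at most once, with probability at least $1/2$. Let $v=\{c\}\times\ch l$. Then $t_1(v)$ is the least $z\le l$ for which $A_z$ contains $c$ or meets its row arm, and $t_2(v)$ is described in the same way by the column arm.

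Suppose $t_1(v)=t_2(v)=z<\infty$. Then $c\in A_z$, because $A_z$ is closed, while $A_{z-1}$ contains neither $c$ nor any cell of its arms. If $z\ge2$, the cell is discarded with probability $3/4$. If $z=1$, it is never discarded. So discarded cells contribute at least $2^{-mn}(3/2)^{\tau_3}$. This proves \eqref{eq:one}.

Permuting the coordinates gives six sweeps, with probabilities $Q_1,\dots,Q_6$. Across the six versions of \eqref{eq:one}, each $\tau_k$ occurs twice as an exponent of $3/2$ and twice as an exponent of $p$. Each $u_{ki}$ occurs once, and the sum of the $u_{ki}$ is at most $\Lambda-\tau(S)$. Therefore
\[
 \frac16\sum_{a=1}^6Q_a(S)\ge\prod_{a=1}^6Q_a(S)^{1/6}\ge2^{-\Lambda}(3p/2)^{\tau(S)/3}(2-2p)^{(\Lambda-\tau(S))/6}.
\]
Sum over $S$ and apply \eqref{eq:kraft}.
\end{proof}

For the lower bound, we add faces in all three directions.

\begin{lemma}\label{lem:cubelower}
For $n\ge3$, at least $8^{(n-2)(n-3)}(2n)^{-3n}$ closed subsets $S$ of $\ch n^3$ have $\tau(S)\le21n$.
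\end{lemma}
\begin{proof}
Start with the empty subset of $\ch2^3$. For $k=3,\dots,n$, add the faces $x=k$, $y=k$ and $z=k$ in turn, using Lemma~\ref{lem:face}. Each face is a grid $\ch a\times\ch b$ with $a,b\in\{k-1,k\}$. Allow only upsets that have both $(1,b)$ and $(a,1)$ as minimal elements. Their other minimal elements form an arbitrary antichain in an $(a-2)\times(b-2)$ grid. The number of choices is thus
\[
 \binom{a+b-4}{a-2}\ge\binom{2k-6}{k-3}\ge\frac{4^{k-3}}{2n},
\]
and multiplying over all faces gives the stated count.

Consider the rod $v=\{(x,y)\}\times\ch n$ with $3\le y\le x-2$. The face added at second coordinate $y$ contributes a point $(x',y,1)$ with $x'\le y$, so $t_2(v)=1$. Any point $(x,y',1)$ with $y'\le y$ lies in the face added at first coordinate $x$. The only point of $S$ in that face with $z=1$ has second coordinate at least $x-1$. So $t_1(v)>1$, and $v$ is not a tie.

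The same argument applies in every direction, to every rod whose two fixed coordinates are at least $3$ and differ by at least $2$. At most $7n$ rods remain in each direction.
\end{proof}

\begin{theorem}\label{thm:cube}
For all positive $l,m,n$ we have $T(l,m,n)\le80^{(lm+ln+mn)/6}$. Moreover,
\[
 8^{\,n^2-O(n\log n)}\le T(n,n,n)\le80^{\,n^2/2}.
\]
\end{theorem}
\begin{proof}
Take $p=3/5$ in Proposition~\ref{prop:six}. Since $(3p/2)^2=81/100$ exceeds $2-2p=4/5$, every summand is at least $(4/5)^{\Lambda/6}$. Hence $T\le2^\Lambda(5/4)^{\Lambda/6}=80^{\Lambda/6}$. The lower bound follows from Lemma~\ref{lem:cubelower}.
\end{proof}

\begin{theorem}\label{thm:generic}
Suppose $21n\le f(n)=o(n^2)$. The number of closed subsets of $\ch n^3$ with at most $f(n)$ ties is $8^{n^2+o(n^2)}$.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:six} with $p=1/2$ gives the upper bound $8^{n^2}(4/3)^{f(n)/3}$. Lemma~\ref{lem:cubelower} gives the lower bound.
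\end{proof}

\subsection{Semilattice factors}

\begin{theorem}\label{thm:P}
Let $P$ be a finite join-semilattice with $r$ elements, and let $T_P(l,m,n)=2\,\#\SubMon(P\times[l-1]\times[m-1]\times[n-1])$. For $l\le m\le n$,
\[
 \Pi(l,m,n)^r(l+1)^{-r^2(m+n)}\le T_P(l,m,n)\le T(l,m,n)^r .
\]
Consequently $\log T_P$ is within $O(rl^2\log(2m/l)+r^2n\log2l)$ of both $r\log\Pi$ and $r\log T$. Also,
\[
 8^{\,rn^2-O(r^2n\log2n)}\le T_P(n,n,n)\le80^{\,rn^2/2}.
\]
\end{theorem}
\begin{proof}
Each element of $P$ is idempotent, so the fiber of a closed set over it is closed. This gives $T_P\le T^r$.

For the lower bounds, fix a linear extension $q_1,\dots,q_r$ of $P$. A chain $I_1\subseteq\dots\subseteq I_r$ of upsets of $\ch a\times\ch b$ gives the upset $\bigcup_j\{q_j\}\times I_j$ of $P\times\ch a\times\ch b$. Such chains are plane partitions in an $a\times b\times r$ box. By MacMahon's formula \cite[\S7.21]{EC2}, their number is
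\[
 \prod_{t=0}^{r-1}\frac{(a+b+t)!\,t!}{(a+t)!\,(b+t)!}
 =\binom{a+b}a^r\ \prod_{t=0}^{r-1}\prod_{u=1}^t\frac{(a+b+u)\,u}{(a+u)(b+u)}
 \ge\binom{a+b}a^r(a+1)^{-r^2}.
\]
Repeating the proof of Proposition~\ref{prop:lower} with these faces, and with $a=l$, gives the first lower bound. For the cube, add three faces with both sides at least $k$, for each $k=0,\dots,n-1$. This gives at least $\prod_{k<n}\binom{2k}k^{3r}(n+1)^{-3r^2}$ closed sets. The remaining claims follow from Theorems~\ref{thm:main} and~\ref{thm:cube}.
\end{proof}

In particular, the formula for $l/m\to0$ in Corollary~\ref{cor:flat} holds for $r^{-1}\log T_P$ as long as $r=o(l/\log l)$. Taking $P$ to be a product of chains covers relations of any arity.

\subsection{Generating functions}
The next statement needs only the lower bound.

\begin{corollary}\label{cor:gf}
For $d\ge3$, the series
\[
 G=\sum\#\SubMon\Bigl(\prod_{j=1}^d[n_j-1]\Bigr)\prod_{j=1}^d\frac{x_j^{n_j}}{n_j!}
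\]
is not a rational function of $e^{x_1},\dots,e^{x_d}$.
\end{corollary}
\begin{proof}
Suppose it were. Substitute $x_j=\alpha_jt$, where the $\alpha_j$ are positive and linearly independent over $\mathbb Q$. The denominator becomes a nonzero entire function of $t$, so the resulting power series has positive radius of convergence. The coefficients of $G$ are nonnegative. Those with $n_1=n_2=n_3=n$ and all other $n_j=1$ therefore satisfy $T(n,n,n)\le C^n\,n!^3$ for some $C$. This contradicts Theorem~\ref{thm:cube}.
\end{proof}

\section{Connection to equivariant stable homotopy theory}\label{sec:homotopy}

For a finite lattice $P$, let $\SatTr(P)$ be the poset of saturated transfer systems on $P$; see \cite[\S4]{KMO} for the definition and \cite{Rubin} for its relation to linear isometries operads. We use one known fact: there is an order-reversing bijection $\SatTr(P)\to\SubMon(P,\vee)$. It combines \cite[Theorem 2.8]{BHK} and \cite[Theorem 4.5]{BCH}.

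\begin{corollary}
Let $G$ be a finite Abelian group with $r$ subgroups. Let $p_1,p_2,p_3$ be distinct primes not dividing $\#G$, and let $\sigma(l,m,n)$ be the number of saturated transfer systems on the subgroup lattice of
\[
 G\times C_{p_1^{l-1}p_2^{m-1}p_3^{n-1}}.
\]
For fixed $G$,
\[
 8^{(r-o(1))n^2}\le\sigma(n,n,n)\le80^{\,rn^2/2}.
\]
If $l\to\infty$ and $l/n\to0$, then $\sigma(l,n,n)=((1+o(1))n/l)^{2rln}$.
\end{corollary}
\begin{proof}
The subgroup lattice is $\Sub G\times[l-1]\times[m-1]\times[n-1]$. Apply Theorem~\ref{thm:P} and Corollary~\ref{cor:flat}.
\end{proof}

\begin{corollary}
The number of weakly increasing sequences of $l$ saturated transfer systems on $[m-1]\times[n-1]$ is $U(l,m,n)/(l+1)$. For $l=m=n$ it is $(16/e)^{n^2+O(n\log n)}$.
\end{corollary}
\begin{proof}
The poset of closed subsets of a finite lattice $P$ is isomorphic to $\SubMon(P)\times[1]$, where the second factor records whether the least element is present. There are $l+1$ weakly increasing sequences of length $l$ in $[1]$. Now use Corollary~\ref{cor:Ucube}.
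\end{proof}

\appendix
\section{Explicit estimates}\label{app}

We prove \eqref{eq:R}. Fix $k\le m$ and let $k'=\max\{k,s\}$. We have $\theta_L(h)=\bar\theta$ for $h\le s$ and $\theta_L(h)=L/(L+h)$ for $h\ge s$. Hence
\[
 F(k)\le F(k')=(1-\bar\theta)^{-s}\binom{k'+L}{L}\Big/\binom{s+L}{L}.
\]
A standard consequence of Stirling's formula \cite[Lemma 17.5.1]{CT} is
\[
 \binom{s+L}{L}\,\bar\theta^{\,L}(1-\bar\theta)^s\ge\sqrt{\frac{s+L}{8sL}}\ge\frac1{\sqrt{8L}}.
\]
Using $L\binom{k'+L}{L}=(k'+L)\binom{k'+l}{l}$, we find
\[
 L\,\bar\theta^{-l}F(k)\le\sqrt{8L}\;\frac{L(k'+L)}{s+L}\binom{k'+l}{l}\le\sqrt8\,L^{5/2}\binom{k'+l}{l},
\]
where the last step uses $s\le k'\le Ls$.

It remains to replace $k'$ by $k$. This costs a factor of at most $((k'+1)/(k+1))^l$. Each $k<m$ occurs at most twice in $\K$, so these values together cost at most
\[
 \prod_{k=0}^{s-1}\Bigl(\frac{s+1}{k+1}\Bigr)^{2l}=\Bigl(\frac{(s+1)^s}{s!}\Bigr)^{2l}\le e^{2ls}.
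\]
For $k=m$ there is no cost unless $s=L=m+1$. In that case each occurrence costs at most $(1+1/(m+1))^m\le e$. Since $e\sqrt8<8$, multiplying over the $m+n$ elements of $\K$ gives \eqref{eq:R}.

\end{document}
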